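\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Probabilistic zeta function]{Finite non-soluble groups whose probabilistic zeta function has nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probabilistic zeta function of a finitely generated profinite group $G$ is the inverse of the Dirichlet series $P_G(s)=\sum_H\mu(H,G)|G:H|^{-s}$. Detomi and Lucchini constructed a non-prosoluble profinite group for which it has no negative coefficients, and left open the existence of a finite example. We prove that every finite group is a direct factor of a finite group with this property. A finite non-soluble example can be chosen $2$-generated, or it can be chosen perfect, but it is never simple. We also show that all finitely generated free profinite groups have the property.
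\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finitely generated profinite group and let $\mu(H,G)$ be the M\"obius function of its lattice of open subgroups. We consider the formal Dirichlet series
$$P_G(s)=\sum_{n\ge1}\frac{a_n(G)}{n^s},\quad (P_G(s))^{-1}=\sum_{n\ge1}\frac{c_n(G)}{n^s},\quad\text{where } a_n(G)=\sum_{|G:H|=n}\mu(H,G).$$
The second one is the probabilistic zeta function of Boston \cite{boston} and Mann \cite{mann}. The name comes from Hall's theorem \cite{hall} that a random $t$-tuple generates a finite group $G$ with probability $P_G(t)$. A profinite group is positively finitely generated (PFG) if, for some $t$, its generating $t$-tuples have positive Haar measure.

We call a Dirichlet series \emph{nonnegative} if all its coefficients are. By a formula of Gasch\"utz \cite{gas}, $(P_G(s))^{-1}$ is nonnegative for every prosoluble $G$, and Damian and Lucchini \cite{revers} asked whether there are other examples. Detomi and Lucchini \cite[Theorem 1.1]{DL} obtained one as an inverse limit of products of alternating groups, by cancelling the negative coefficients one at a time. They bound its number of generators by an unspecified constant and do not decide whether it is PFG. They also leave open whether there is a finite non-soluble example and, in particular, whether there is a nonabelian simple one. We know of no later work on these problems.

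Our main result shows that finite examples exist in abundance.

\begin{thm}\label{th:main}
In each of the following cases $G$ is finite and $(P_G(s))^{-1}$ is nonnegative.
\begin{enumerate}
\item $G=T\times A$, where $T$ is any finite group and $A$ is a suitable finite abelian group. For instance, one can take $G=A_5\times C_{30}^3$.
\item $G=(S\wr C_r)\times H$, where $S$ is any nonabelian finite simple group, $H$ is a suitable finite soluble group and $r$ is any sufficiently large prime. Moreover, this group is $2$-generated.
\item $G=T\times H$, where $T$ is any finite perfect group and $H$ is a suitable finite perfect group.
\end{enumerate}
\end{thm}

By (2), every finite group embeds in a finite example with two generators, the least number possible for a non-soluble group. In view of (3) one may hope for a simple example, but there is none.

\begin{thm}\label{th:simple}
If $S$ is a nonabelian finite simple group, then $c_n(S)<0$ for some $n$.
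\end{thm}

For alternating groups this is proved in \cite[Section 4]{DL}, where it is also indicated for the untwisted groups of Lie type and reported for some small groups. Finally, we return to infinite groups, and in particular to the kind of group used in \cite{DL}.

\begin{thm}\label{th:prof}
\begin{enumerate}
\item If $F$ is the free profinite group of finite rank $d\ge2$, then $c_n(F)\ge n(n!)^{d-1}/6$ for every $n$.
\item There are positive integers $t$ and $N$ such that $G=\prod_{m\ge N}A_m^{m^t}$ is $2$-generated and PFG, and both $-\log P_G(s)$ and $(P_G(s))^{-1}$ are nonnegative.
\end{enumerate}
\end{thm}

The idea of correcting coefficients by means of abelian or alternating direct factors comes from \cite{DL}. To stay among finite groups we must correct infinitely many coefficients in one step. We do this with abelian chief factors having many complements, which multiply $(P_G(s))^{-1}$ by rapidly growing geometric series. Multipliers that force positivity are a classical theme, going back to Poincar\'e and P\'olya; see also \cite{han}. The classification of the finite simple groups is used only for Theorems \ref{th:simple} and \ref{th:prof}(2). We do not know whether a nontrivial finite example can be perfect and $2$-generated at the same time.

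\section{Preliminaries}
We recall from \cite{hall} that $\mu(H,G)$ is the sum of $(-1)^k$ over the chains $G=H_0>\dots>H_k=H$. It is also the sum of $(-1)^{|\mathcal A|}$ over the sets $\mathcal A$ of maximal subgroups with intersection $H$. In particular it vanishes unless $H$ is an intersection of maximal subgroups. For $n>1$ we have
\begin{equation}\label{eq:inv}
c_n(G)=\sum_{n_1\cdots n_j=n}(-1)^ja_{n_1}(G)\cdots a_{n_j}(G).
\end{equation}
Here and below, factorizations are ordered and have all factors greater than $1$.

We need some known factorizations of $P_G(s)$ for finite $G$ (see \cite{boston,brown,crown,gas}). If $N\unlhd G$, then
\begin{equation}\label{eq:normal}
P_G(s)=P_{G/N}(s)\sum_{XN=G}\frac{\mu(X,G)}{|G:X|^s}.
\end{equation}
When $N$ is an abelian minimal normal subgroup with $c$ complements, the sum equals $1-c/|N|^s$. Consequently, suppose that $\pi$ is a finite set of primes, that $V_p$ is an irreducible $\mathbb F_pK$-module for each $p\in\pi$, and that $G=(\prod_{p\in\pi}V_p^\delta)\rtimes K$. Then
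\begin{equation}\label{eq:gas}
P_G(s)=P_K(s)\prod_{p\in\pi}\prod_{i=0}^{\delta-1}\left(1-\frac{|Z^1(K,V_p)|\,|\End_KV_p|^i}{|V_p|^s}\right).
\end{equation}
If $H$ and $K$ have no common composition factor, then $P_{H\times K}(s)=P_H(s)P_K(s)$. If $S$ is nonabelian simple and $K$ has exactly $i$ normal subgroups with quotient $S$, then
\begin{equation}\label{eq:boston}
P_{K\times S}(s)=P_K(s)\left(P_S(s)-\frac{i|\aut S|}{|S|^s}\right).
\end{equation}

The next two lemmas concern arbitrary formal Dirichlet series with real coefficients.

\begin{lemma}\label{lem:growth}
Let $U(s)=\sum u_n/n^s$ be the product of a nonnegative series and $(1-\lambda/q^s)^{-1}$, where $\lambda\ge0$ and $q>1$. Then $u_{qn}\ge\lambda u_n$ for every $n$.
\end{lemma}
\begin{proof}
The number $u_{qn}-\lambda u_n$ is a coefficient of $(1-\lambda/q^s)U(s)$.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $Q(s)=1+\sum_{m>1}q_m/m^s$ and $U(s)=\sum u_n/n^s$. If
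$$\sum_{m\mid n,\ m>1}|q_m|\,u_{n/m}\le u_n\quad\text{for every } n\ge 1,$$
then $U(s)/Q(s)$ is nonnegative.
\end{lemma}
\begin{proof}
Separating the terms by sign, write $Q=1-A+B$ with $A$ and $B$ nonnegative and without constant term. The hypothesis says that $(1-A-B)U$ is nonnegative. Hence so is
\[\frac UQ=\frac{(1-A-B)U}{(1-A)^2-B^2}=(1-A-B)U\sum_{k\ge0}\frac{B^{2k}}{(1-A)^{2k+2}}.\qedhere\]
\end{proof}

\section{Products with soluble groups}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Let $e$ be the product of the primes dividing $|T|$. Choose a positive integer $t$ with $\sum_{m>1}|a_m(T)|/m^t\le1$ and set $G=T\times C_e^{t+1}$. By \eqref{eq:gas}, applied to trivial modules, $(P_G(s))^{-1}=U(s)/P_T(s)$, where
$$U(s)=\sum_n\frac{u_n}{n^s}=\prod_{p\mid e}\prod_{i=0}^t\left(1-\frac{|\mathrm{Hom}(T,C_p)|\,p^i}{p^s}\right)^{-1}.$$
By Lemma \ref{lem:growth}, $u_{pn}\ge p^tu_n$ for every prime $p\mid e$. So $u_{n/m}\le u_n/m^t$ whenever $m$ divides both $n$ and $|T|$, and Lemma \ref{lem:dom} applies. For $T=A_5$ we have
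\begin{equation}\label{eq:A5}
P_{A_5}(s)=1-\frac5{5^s}-\frac6{6^s}-\frac{10}{10^s}+\frac{20}{20^s}+\frac{60}{30^s}-\frac{60}{60^s}.
\end{equation}
Thus $\sum_{m>1}|a_m(A_5)|/m^2=3/5$, and we may take $t=2$.
\end{proof}

The rank $3$ in this example cannot be lowered. Indeed, suppose that a $2$-generated abelian group worked for $A_5$. Keeping only the terms with $n=2^i5^j$ and multiplying by any missing geometric factors, we would deduce that $C_{10}^2$ works. However, $c_{50000}(A_5\times C_{10}^2)<0$ by \cite[Section 5]{DL}. To reach two generators we use modules of dimension two, and we replace $S$ by a wreath product.

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Let $\pi$ be the set of primes dividing $|S|$, let $e$ be their product and let $e'$ be the odd part of $e$. Set $K=D_{24}\times C_{e'}$, where $D_{24}$ is dihedral of order $24$. Since $D_{24}$ is generated by two involutions, $K$ is $2$-generated. For $p\in\pi$, let $V_p=\mathbb F_p^2$ be the absolutely irreducible module on which $K$ acts through the quotient $S_3$ of $D_{24}$ if $p=2$, and through the quotient $D_8$ if $p$ is odd. A normal $p'$-subgroup of $K$, of order $3$ or $4$ respectively, has no nonzero fixed vector. Hence $H^1(K,V_p)=0$ and $|Z^1(K,V_p)|=p^2$. For the soluble group $H=(\prod_{p\in\pi}V_p^2)\rtimes K$, formula \eqref{eq:gas} gives
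$$P_H(s)=P_K(s)\prod_{p\in\pi}\left(1-\frac{p^2}{p^{2s}}\right)\left(1-\frac{p^3}{p^{2s}}\right).$$
In particular $P_H(2)>0$. Put $u_n=c_n(H)$. For $p\in\pi$, Lemma \ref{lem:growth} gives $u_{p^2n}\ge p^3u_n$. It also gives $u_{pn}\ge u_n$, because $H$ is soluble with a quotient $C_p$. Therefore
\begin{equation}\label{eq:32}
u_{mn}\ge(m/e)^{3/2}u_n\quad\text{for every $\pi$-number $m$.}
\end{equation}

Let $r$ be a prime not dividing $|H|\,|\aut S|$, and write $L=S\wr C_r=N\rtimes C$, with $N=S^r$. By \eqref{eq:normal}, $P_L(s)=(1-1/r^s)Q(s)$, where $Q(s)=\sum q_m/m^s$ is the sum over the supplements of $N$. Each supplement contains a conjugate of $C$, and its index is a $\pi$-number.

Let $M$ be a maximal subgroup of $L$ containing $C$. The $r$ projections of $M\cap N$ are all equal to the same subgroup $Y$ of $S$. If $Y\ne S$, then $M=Y\wr C$. If $Y=S$, then $M\cap N$ is a product of diagonal subgroups, corresponding to a $C$-invariant partition of the coordinates. As $r$ is prime and $M\neq L$, we get $M\cap N\cong S$. By the choice of $r$, $C$ centralizes this subgroup, so $M=C_N(C)\times C$. Thus the number of choices for $M$ is at most a constant $k$ depending only on $S$, and in all cases $|L:M|\ge5^r$. A subgroup $X$ has at most $|L:X|$ conjugates, so
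$$\sum_{m>1}\frac{|q_m|}{m^{3/2}}\le\sum_{C\le X<L}\frac{|\mu(X,L)|}{|L:X|^{1/2}}\le\frac{2^k}{5^{r/2}}\le e^{-3/2}$$
when $r$ is large enough.

For $G=L\times H$ we have $P_G(s)=(1-1/r^s)Q(s)P_H(s)$. By \eqref{eq:32} and Lemma \ref{lem:dom}, the inverse of this series is nonnegative. The last estimate also gives $Q(2)>0$. Hence $P_G(2)>0$ and $G$ is $2$-generated.
\end{proof}

\section{Perfect groups}
In a perfect group the abelian chief factors provide no maximal subgroups of prime index, so they cannot do all the work. We first use alternating groups to make finitely many prescribed coefficients positive.

Given an integer $M$, let $\Sigma$ be the multiplicative monoid generated by the indices of the maximal subgroups of $A_5,\dots,A_M$. It contains $5,6,\dots,M$. For $n\in\Sigma$, let $\ell(n)$ be the greatest length of a factorization of $n$ into elements of $\Sigma\setminus\{1\}$. Thus $\ell(1)=0$ and $\ell(nn')\ge\ell(n)+\ell(n')$.

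\begin{lemma}\label{lem:closed}
The following holds for all sufficiently large $M$. Let $5\le m\le M$ and let $X$ be a proper non-maximal subgroup of $A_m$, of index $n$, with $\mu(X,A_m)\ne0$. Then $n\in\Sigma$, and either $n\le M$ or $\ell(n)\ge2$.
\end{lemma}
\begin{proof}
Call a positive integer \emph{good} if it has a divisor in the interval $[5,M/4]$. By the prime number theorem there is $a_0\ge15$ such that for every $a\ge a_0$ some prime $p$ satisfies $a/3<p\le2a/5$. Since $\lfloor2a/p\rfloor=5$ and $\lfloor a/p\rfloor=2$, this prime divides $\binom{2a}a=2\binom{2a-1}{a-1}$. Take $M\ge4\binom{2a_0}{a_0}$. Then
\begin{equation}\label{eq:good}
\binom{2a-1}{a-1}\text{ is good whenever }5\le a\le M/2.
\end{equation}

Suppose first that $n$ is good, say $n=dn'$ with $5\le d\le M/4$. Every divisor of $M!$ greater than $4$ is divisible by $6$, $8$, $9$ or a prime in $[5,M]$. Removing such factors repeatedly, we write $n'$ as a number $k\le4$ times a product of integers in $[5,M]$. As $5\le dk\le M$, the index $n$ is itself a product of integers in $[5,M]$, and the conclusion follows.

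Suppose now that $n$ is not good. Then $m\ge8$, because $|A_7|\le M/4$. Also $5\nmid n$, so $X$ contains a $5$-cycle. By Jordan's theorem \cite[Theorem 3.3E]{dm}, no proper primitive subgroup of $A_m$ contains $X$. Assume that $X$ preserves a partition into $b\ge2$ blocks of size $a\ge2$. The support of the $5$-cycle lies in one block, so $a\ge5$. Moreover $n$ is divisible by
\begin{equation}\label{eq:blocks}
\frac{(ab)!}{(a!)^b\,b!}=\prod_{j=2}^b\binom{ja-1}{a-1},
\end{equation}
contrary to \eqref{eq:good}.

Hence $X$ is an intersection of set stabilizers, that is, $X=A_m\cap(S_{m_1}\times\dots\times S_{m_k})$ with $m_1\ge\dots\ge m_k$. Here $m_1\ge5$, and $k\ge3$ since $X$ is not maximal. We have
$$n=\prod_{j=2}^k\binom{m_1+\dots+m_j}{m_j},$$
and $m_1\ne m_2$ by \eqref{eq:good}. So each factor has the form $\binom ha$ with $6\le h\le M$ and $1\le a<h/2$, and is the index of an intransitive maximal subgroup of $A_h$.
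\end{proof}

Fix a finite perfect group $T$ and an integer $M\ge|T|$ as in Lemma \ref{lem:closed}.

\begin{prop}\label{prop:finite}
For every finite subset $E$ of $\Sigma$ there are positive integers $f_5,\dots,f_M$ such that $K=T\times\prod_{m=5}^MA_m^{f_m}$ satisfies $c_n(K)>0$ for $n\in E$ and $c_n(K)=0$ for $n\notin\Sigma$.
\end{prop}
\begin{proof}
The proper subgroups of $T$ have index in $[5,M]$. Together with Lemma \ref{lem:closed}, this shows that $P_T(s)$ and the $P_{A_m}(s)$ are supported on $\Sigma$. We claim that there are positive integers $\lambda_5,\dots,\lambda_M$ such that
\begin{equation}\label{eq:atoms}
\sum_{m=5}^M\lambda_ma_n(A_m)<0\quad\text{whenever }\ell(n)=1.
\end{equation}
If $n>M$, then by Lemma \ref{lem:closed} only maximal subgroups contribute to this sum, and at least one does. So the inequality holds for any choice. If $5\le n\le M$, then $a_n(A_n)<0$ and $a_n(A_m)=0$ for $m>n$. So it suffices to choose $\lambda_5,\lambda_6,\dots$ successively large enough.

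Set $f_m=\lambda_mf$, and let $\delta_m$ be the number of normal subgroups of $T$ with quotient $A_m$. By \eqref{eq:boston}, the series $-\log P_K(s)=\sum_{n>1}b_n/n^s$ equals
$$-\log P_T(s)-f\sum_m\lambda_m\log P_{A_m}(s)+\sum_m\sum_{k\ge1}\frac{\sigma_{m,k}(f)}k\left(\frac{|\aut A_m|}{|A_m|^sP_{A_m}(s)}\right)^k,$$
where $\sigma_{m,k}(f)=\sum_{i=0}^{\lambda_mf-1}(\delta_m+i)^k$ is a polynomial in $f$ of degree $k+1$ with positive leading coefficient. All these series are supported on $\Sigma$, hence so is $(P_K(s))^{-1}$.

Since $60=6\cdot10$, we have $\ell(|A_m|)\ge2$. The term $(m,k)$ of the double sum contributes only to those $b_n$ with $n=|A_m|^kn'$ and $n'\in\Sigma$. For such $n$,
$$\ell(n)\ge2k+\ell(n')\ge k+1.$$
If $\ell(n)=k+1$, then $k=n'=1$ and the contribution has positive leading coefficient. It follows that $b_n$ is a polynomial in $f$ of degree at most $\ell(n)$, in which the coefficient of $f^{\ell(n)}$ is nonnegative if $\ell(n)\ge2$. If $\ell(n)=1$, this coefficient is positive by \eqref{eq:atoms}. Now, for $1\ne n\in\Sigma$,
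$$c_n(K)=\sum_{n_1\cdots n_j=n}\frac{b_{n_1}\cdots b_{n_j}}{j!}.$$
Each summand has degree at most $\ell(n)$ and a nonnegative coefficient of $f^{\ell(n)}$. This coefficient is positive for a factorization in $\Sigma$ of length $\ell(n)$. Hence, for $f$ large enough, $c_n(K)>0$ for all $n\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
For each prime $p\le M$ choose a nontrivial irreducible $\mathbb F_pA_5$-module $V_p$, and let $\Gamma$ be the monoid generated by the numbers $|V_p|$. Split $\Sigma$ into finitely many classes, according to the residues of the exponents of the primes $p$ modulo $\dim V_p$. By Dickson's lemma, each class has finitely many elements that are minimal under divisibility. So there is a finite set $E\subseteq\Sigma$ with $\Sigma\subseteq E\Gamma$. Let $K$ be the group given by Proposition \ref{prop:finite} for this set.

Assign each $n\in\Sigma$ to one $a\in E$ with $n\in a\Gamma$, each element of $E$ being assigned to itself. Grouping the terms accordingly, we obtain
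$$(P_K(s))^{-1}=\sum_{a\in E}\frac{F_a(s)}{a^s},\qquad F_a(s)=\sum_{g\in\Gamma}\frac{\varphi_{a,g}}{g^s},\qquad \varphi_{a,1}=c_a(K)\ge1.$$
As $P_K(s)$ is a finite sum, its inverse converges absolutely for large $s$, and so does each $F_a(s)$. Choose $t>0$ such that $\sum_{g>1}|\varphi_{a,g}|/g^t\le1$ for all $a\in E$.

Let $K$ act on each $V_p$ through one of the factors of $A_5^{f_5}$, and set $G=(\prod_{p\le M}V_p^\delta)\rtimes K$, where $p^{\delta-1}\ge|V_p|^t$ for all $p\le M$. Then $G=T\times H$ with $H$ perfect. By \eqref{eq:gas} and Lemma \ref{lem:growth}, $(P_G(s))^{-1}=U(s)(P_K(s))^{-1}$, where $U(s)=\sum u_n/n^s$ is nonnegative and $u_{gn}\ge g^tu_n$ for all $g\in\Gamma$. The $n$-th coefficient of $U(s)F_a(s)$ is therefore at least
$$u_n\Bigl(1-\sum_{g>1}|\varphi_{a,g}|/g^t\Bigr)\ge0.$$
Summing over $a\in E$, we conclude that $(P_G(s))^{-1}$ is nonnegative.
\end{proof}

\section{Simple groups}
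Let $S$ be a nonabelian finite simple group. For a divisor $h$ of $|S|$, we denote by $\mathcal M_h$ the set of maximal subgroups of $S$ of order divisible by $h$.

\begin{lemma}\label{lem:crit}
Assume that two distinct members of $\mathcal M_h$ meet in a subgroup of order divisible by $h$. Let $K$ be such an intersection of largest order, and let $n=|S:K|$. Then $c_n(S)<0$, provided that
\begin{itemize}
\item[(a)] no member of $\mathcal M_h$ has order $|K|$, and
\item[(b)] $|S:M_1|\,|S:M_2|$ does not divide $n$ for any $M_1,M_2\in\mathcal M_h$, possibly equal.
\end{itemize}
\end{lemma}
\begin{proof}
By the choice of $K$, a proper subgroup $X$ with $\mu(X,S)\ne0$ whose order is a proper multiple of $|K|$ belongs to $\mathcal M_h$. So (b) and \eqref{eq:inv} give $c_n(S)=-a_n(S)$. A subgroup $X$ of index $n$ is not maximal, by (a). If it lies in exactly $\nu$ maximal subgroups, the same observation gives $\mu(X,S)=\nu-1\ge0$. Since $\nu\ge2$ for $X=K$, we have $a_n(S)>0$.
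\end{proof}

Note that (b) holds if some prime divisor of $|S|$ divides the order of no member of $\mathcal M_h$. Condition (a) can fail only if some member has a proper subgroup of the same order as another member.

We begin with the groups of Lie type, for which we refer to \cite{carter}. Rank means the rank of the $BN$-pair. The groups $Sp_4(2)'\cong L_2(9)$, $G_2(2)'\cong U_3(3)$ and ${}^2G_2(3)'\cong L_2(8)$ are regarded as having rank one, and ${}^2F_4(2)'$ is treated with the sporadic groups. As suggested in \cite{DL}, in higher rank we look at the indices prime to the characteristic.

\begin{prop}\label{prop:lie}
If $S$ is of Lie type of rank $l\ge2$, then $c_n(S)<0$ for some $n$.
\end{prop}
\begin{proof}
Let $p$ be the characteristic, let $B$ be a Borel subgroup, and let $P_J$, for $J\subseteq I=\{1,\dots,l\}$, be the parabolic subgroups containing $B$. By Tits' lemma, the maximal subgroups containing the Sylow $p$-subgroup of $B$ are the $P_J$ with $|I\setminus J|=1$.

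First let $S$ be untwisted of type $D_l$ ($l\ge4$) or $E_l$ over $\mathbb F_q$. We apply Lemma \ref{lem:crit} with $h=|S|_p$, so that $K$ is conjugate to some $P_J$ with $|I\setminus J|=2$. The Bruhat decomposition gives $|S:P_J|\equiv1+|I\setminus J|q\pmod{q^2}$ for every $J$, which proves (a). Let $k$ be the Coxeter number. Unless $S=D_4(2)$, Zsigmondy's theorem provides a prime modulo which $q$ has order $k$. It divides $|S|$ but not the order of a proper parabolic subgroup, which proves (b). For $D_4(2)$, of order $2^{12}3^55^27$, the relevant indices are $135$ and $1575$, and (b) holds again.

In all other cases the diagram of the Weyl group of the $BN$-pair is a path, and we number $I$ along it. The terms of $P_S(s+1)$ with index prime to $p$ form the series
$$R(s)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}|S:P_J|^{-s}$$
(a formula of Patassini, see \cite[Section 4]{DL}). Indeed $P_J$ has $|S:P_J|$ conjugates and $\mu(P_J,S)=(-1)^{|I\setminus J|}$. It suffices to prove that $1/R(s)$ has a negative coefficient.

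We first show that $R(s)>0$ for real $s>0$, adapting an argument of Kaluza \cite{kaluza}. For $0\le i<j\le l+1$ put $w_{ij}=|P_{\{i+1,\dots,j-1\}}:B|^s$. Put also $w_{jj}=1$ and
$$F_j=\sum_{0=i_0<\dots<i_k=j}(-1)^{k-1}w_{i_0i_1}\cdots w_{i_{k-1}i_k}.$$
As $|P_J:B|$ is multiplicative over the connected components of $J$, we have $F_{l+1}=|S:B|^sR(s)$. Moreover $F_1=1$ and $w_{0j}=\sum_{i=1}^jF_iw_{ij}$, whence
$$F_{j+1}=\sum_{i=1}^jF_iw_{ij}\left(\frac{w_{0,j+1}}{w_{0j}}-\frac{w_{i,j+1}}{w_{ij}}\right).$$
The bracket is positive for $i=j$. It is nonnegative for $i<j$, because $P_{\{i+1,\dots,j-1\}}=P_{\{i+1,\dots,j\}}\cap P_{\{1,\dots,j-1\}}$. By induction every $F_j$ is positive, as required.

Suppose now that $1/R(s)$ is nonnegative. By Landau's theorem its abscissa of convergence is a singular point, so it converges for every $s>0$. Regard $R$ as a polynomial in the variables $x_r=r^{-s}$, where $r$ runs over the primes dividing $|S:B|$. The power series $1/R$ then converges absolutely when all $|x_r|<1$, so $R$ has no zeros there.

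Let $\kappa$ be the completely additive function with $\kappa(r)=\lceil N\log r\rceil$ on primes, where $N$ is so large that $\kappa$ is strictly increasing on the divisors of $|S:B|$. Substituting $x_r=z^{\kappa(r)}$ in $R$, we obtain a real polynomial $\rho(z)$ with constant term $1$, leading term $\pm z^{\kappa(|S:B|)}$ and no roots in $|z|<1$. All its roots thus have modulus $1$, so $\rho$ equals its reciprocal polynomial up to sign. Put
$$m=\min_i|S:P_{I\setminus\{i\}}|,\qquad m'=\min_i|P_{\{i\}}:B|.$$
The least positive exponent in $\rho$ is $\kappa(m)$, and the second largest exponent is $\kappa(|S:B|)-\kappa(m')$. Hence $m=m'$. But the diagram is connected and $l\ge2$, so $S\ne P_{\{i\}}P_{I\setminus\{i\}}$ for every $i$. This means that $|S:P_{I\setminus\{i\}}|>|P_{\{i\}}:B|$ for every $i$, a contradiction.
\end{proof}

In rank one we use the lists of maximal subgroups in \cite[Chapter 8]{bhr}.

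\begin{prop}\label{prop:one}
Let $S$ be of Lie type of rank one, other than $L_2(q)$ with $q\in\{4,5,7,9,11,25\}$ and $U_3(q)$ with $q\in\{5,8,17\}$. Then $c_n(S)<0$ for some $n$.
\end{prop}
\begin{proof}
We verify the hypotheses of Lemma \ref{lem:crit}. Suppose first that $S$ is $Sz(q)$, ${}^2G_2(q)$ or $L_2(q)$. It acts $2$-transitively on its $m$ Borel subgroups and has no proper subgroup of index less than $m$. Let $h$ be the order of the intersection of two distinct Borel subgroups. Then $K$ exists and $n\le m(m-1)$, so (b) holds.

For $Sz(q)$ we have $h=q-1$, and $\mathcal M_h$ consists of Borel subgroups and dihedral groups of order $2h$. So $|K|=h$ and (a) holds. For ${}^2G_2(q)$ again $h=q-1$, and the members of $\mathcal M_h$ have order $q^3(q-1)$ or $q(q^2-1)$. Neither number divides the other, so (a) holds.

For $L_2(q)$ we have $h=(q-1)/d\ge6$, where $d=(2,q-1)$. A member of $\mathcal M_h$ is a Borel subgroup, a dihedral group of order $2h$, a group $PGL_2(q_0)$ with $q=q_0^2$, or one of the exceptional subgroups $A_4$, $S_4$, $A_5$. An exceptional subgroup has order $h$ only for $q=25,49,121$ respectively, and then it is not maximal. So (a) holds if $|K|=h$.

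Let $|K|\ge2h$. Then $K$ is not an intersection of two Borel subgroups, nor a proper subgroup of a dihedral or exceptional member (if $h=6$, then $q=13$ and only $A_4$ occurs). Thus $q=q_0^2$ and $K<PGL_2(q_0)$, with $q_0=4$ or $q_0\ge7$. For these $q$, the only members smaller than $PGL_2(q_0)$ have order $2h$. As $PGL_2(q_0)$ has no subgroup of index $dq_0/2$, we have $|K|\ne2h$, and (a) follows.

Finally let $S=U_3(q)$, $d=(3,q+1)$ and $h=(q+1)^2/d$. The stabilizers of nonisotropic points have order $q(q-1)h$, and those of orthogonal frames have order $6h$. The order of any other maximal subgroup divides one of
$$q^3(q^2-1)/d,\quad 3(q^2-q+1)/d,\quad q(q^2-1),\quad 168,\quad 216,\quad 360,$$
or divides $q_0^3(q_0^2-1)(q_0^3+1)$, where $q_0\ge3$ and $q\ge q_0^3$ is a power of $q_0$. None of these numbers is divisible by $h$; in the last case note that $h>q_0^5$. So $\mathcal M_h$ consists of the first two classes. The stabilizers of two orthogonal nonisotropic points meet in a subgroup of order $h$, so $K$ exists. Any prime divisor of $(q^2-q+1)/d$ gives (b).

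If (a) fails, then $|K|=6h$ and $K$ fixes two nonisotropic points $v$ and $v'$. Hence it fixes a point of the line $v^\perp$. The orbits of the stabilizer $S_v$ on this line have lengths $q+1$ and $q(q-1)$, and neither divides $|S_v:K|=q(q-1)/6$. This is a contradiction.
\end{proof}

\begin{table}[ht]
\caption{The set $\mathcal M_h$ up to conjugacy. A number in square brackets after a group counts its classes.}\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\setlength{\arraycolsep}{3pt}
$\begin{array}{lll|lll}
S&h&\mathcal M_h&S&h&\mathcal M_h\\ \hline
A_6&8&S_4\ [2]&McL&5^3&U_3(5),\ 5^{1+2}{:}3{:}8\\
A_7&7&L_3(2)\ [2]&Suz&11&U_5(2),\ 3^5{:}M_{11},\ M_{12}{:}2\\
L_2(11)&10&A_5\ [2]&Co_3&3^7&3^5{:}(2\times M_{11}),\ 3^{1+4}{:}4S_6\\
L_2(25)&5&5^2{:}12,\ S_5\ [2]&Co_2&11&U_6(2){:}2,\ 2^{10}{:}M_{22}{:}2,\\
U_3(5)&7&A_7\ [3]&&&McL,\ HS{:}2,\ M_{23}\\
U_3(8)&7&2^{3+6}{:}21,\ 3\times L_2(8)&Co_1&23&Co_2,\ 2^{11}{:}M_{24},\ Co_3\\
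U_3(17)&7&91{:}3,\ L_3(2)\ [3]&He&7^3&7^2{:}2L_2(7),\ 7^{1+2}{:}(S_3\times3)\\
{}^2F_4(2)'&2^{11}&2.[2^8].5.4,\ 2^2.[2^8].S_3&HN&3^6&3^4{:}2(A_4\times A_4).4,\ 3^{1+4}{:}4A_5\\
M_{11}&9&M_{10},\ 3^2{:}Q_8.2&Th&19&U_3(8){:}6,\ L_2(19){:}2\\
M_{12}&27&3^2{:}2S_4\ [2]&Fi_{22}&13&O_7(3)\ [2],\ {}^2F_4(2)'\\
M_{22}&2^7&2^4{:}A_6,\ 2^4{:}S_5&Fi_{23}&23&2^{11}.M_{23},\ L_2(23)\\
M_{23}&660&M_{22},\ M_{11}&Fi_{24}'&23&Fi_{23},\ 2^{11}.M_{24}\\
M_{24}&27&M_{12}{:}2,\ 2^6{:}3S_6,\ L_3(4){:}S_3&Ru&2^{14}&2^{3+8}{:}L_3(2),\ 2^{1+4+6}.S_5\\
J_1&11&L_2(11),\ 11{:}10&O'N&31&L_2(31)\ [2]\\
J_2&2^7&2^{1+4}{:}A_5,\ 2^{2+4}{:}(3\times S_3)&Ly&31&G_2(5),\ 5^3.L_3(5)\\
J_3&19&L_2(19)\ [2]&\mathbb B&19&2.{}^2E_6(2){:}2,\ Th,\ HN{:}2\\
J_4&31&2^{10}{:}L_5(2),\ L_2(32){:}5&\mathbb M&13^3&13^2{:}4L_2(13).2,\\
HS&5^3&U_3(5){:}2\ [2]&&&13^{1+2}{:}(3\times4S_4)
\end{array}$
\end{table}

\begin{proof}[Proof of Theorem \ref{th:simple}]
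By \eqref{eq:A5}, $c_{20}(A_5)=-20$. By \cite[Section 4]{DL}, $c_{m(m-1)}(A_m)<0$ for $m\ge9$. Proposition \ref{prop:lie} covers $A_8\cong L_4(2)$ and $L_2(7)\cong L_3(2)$. By the classification and the two propositions, only the groups in Table \ref{tab} remain. The table gives a value of $h$ and the set $\mathcal M_h$, taken from the lists of maximal subgroups in \cite{bhr,atlas,monster,wilson}. We apply Lemma \ref{lem:crit}.

There are always at least two classes in $\mathcal M_h$, so $K$ exists when $h$ is the order of a Sylow subgroup. Three cases are not of this kind. In $L_2(11)$, a Sylow $5$-normalizer has order $10$ and lies in a member of each class. In $L_2(25)$, an element of order $5$ of $S_5$ lies in a Borel subgroup. In $M_{23}$, the subgroup $L_2(11)$ of $M_{11}$ lies in a point stabilizer $M_{22}$.

Except for $U_3(5)$ and $Co_2$, some prime divisor of $|S|$ divides none of the listed orders, so (b) holds. For $U_3(5)$ the only index is $50$, and $5^4\nmid|S|$. For $Co_2$, of order $2^{18}3^65^3\cdot7\cdot11\cdot23$, the indices are
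$$2^25^2\cdot23,\quad 3^45^2\cdot23,\quad 2^{11}\cdot23,\quad 2^83^4\cdot23,\quad 2^{11}3^45^2,$$
and no product of two of them divides $|S|$.

One listed order properly divides another only for $M_{11}$, $M_{22}$, $M_{23}$, $J_1$, $McL$, $Suz$, $Ly$ and $Fi_{23}$. In the first seven cases, a failure of (a) would give a subgroup of index $5$ in $M_{10}$, $3$ in $2^4{:}A_6$, $56$ in $M_{22}$, $6$ in $L_2(11)$, $42$ in $U_3(5)$, $72$ in $U_5(2)$ or $126$ in $G_2(5)$. None of these numbers is a multiple of the index of a maximal subgroup of the group concerned. In the last case it would give a subgroup of order $6072$ in $2^{11}.M_{23}$. This is impossible, since no proper subgroup of $M_{23}$ has order divisible by $3\cdot23$.
\end{proof}

\section{Free groups and products of alternating groups}

\begin{proof}[Proof of Theorem \ref{th:prof}(1)]
Let $n>1$. For a factorization $n=n_1\cdots n_k$, let $\gamma(n_1,\dots,n_k)$ be the number of chains of open subgroups $F=H_0>\dots>H_k$ with $|H_{i-1}:H_i|=n_i$. Put
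$$W(n_1,\dots,n_k)=\prod_{i=1}^k(n_i!)^{n_1\cdots n_{i-1}}.$$
This is the order of an iterated wreath product in $S_n$, so it is at most $n!$.

The number of open subgroups of index $m$ in a free profinite group of rank $r$ is the number of transitive $r$-tuples in $S_m$ divided by $(m-1)!$. It is therefore at most $m(m!)^{r-1}$. Since $H_{i-1}$ is free of rank $1+(d-1)n_1\cdots n_{i-1}$, we get
$$\gamma(n_1,\dots,n_k)\le n\,W(n_1,\dots,n_k)^{d-1}.$$
The proportion of intransitive $d$-tuples in $S_n$ is at most $\sum_{1\le j\le n/2}\binom nj^{1-d}\le1/2$. Hence $\gamma(n)\ge n(n!)^{d-1}/2$.

Now substitute $a_n(F)=\sum(-1)^k\gamma(n_1,\dots,n_k)$ in \eqref{eq:inv}. We obtain one term for each factorization $n=n_1\cdots n_k$ and each way of cutting it into $j$ consecutive segments. This term has sign $(-1)^{k+j}$ and absolute value at most $nW(n_1,\dots,n_k)^{d-1}$. For $k\ge2$, exactly $2^{k-2}$ cuttings have negative sign. Therefore
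$$c_n(F)\ge n(n!)^{d-1}\Bigl(\frac12-\varepsilon(n)\Bigr),\quad\text{where }\ \varepsilon(n)=\sum_{\substack{n_1\cdots n_k=n\\k\ge2}}2^{k-2}\,\frac{W(n_1,\dots,n_k)}{n!}.$$

We prove by induction that $\varepsilon(n)\le1/3$. We have $\varepsilon(n)=0$ for $n$ prime and $\varepsilon(4)=1/3$, so let $n\ge6$. If $n=ab$ with $a,b>1$, then the number \eqref{eq:blocks} is at least $\binom{n-1}2$: use its last factor if $a\ge3$, and its last two factors if $a=2$. From $W(b,n_2,\dots,n_k)=b!\,W(n_2,\dots,n_k)^b$ we conclude that
\[\varepsilon(n)\le\sum_{\substack{ab=n\\a,b>1}}\frac{(a!)^b\,b!}{n!}\bigl(1+2\varepsilon(a)\bigr)\le\frac{n-2}2\binom{n-1}2^{-1}\frac53=\frac5{3(n-1)}\le\frac13.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prof}(2)]
By \cite[Theorems 1 and 2]{vale} there is an absolute constant $\alpha$ such that $\sum_{|A_m:X|=n}|\mu(X,A_m)|\le n^\alpha$ for all $m$ and $n$. Choose a positive integer $\sigma$ with $\sum_{n\ge2}(n^\alpha+n^2)/n^\sigma\le1/2$, and set $t=3\sigma$. Since $P_{A_m}(2)\to1$ by \cite{dixon}, there is $N\ge9$ such that $P_{A_m}(2)>1/2$ and $m^t\le m!/8$ for all $m\ge N$. By \eqref{eq:boston},
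$$P_G(s)=\prod_{m\ge N}\prod_{i=0}^{m^t-1}P_{m,i}(s),\quad\text{where }\ P_{m,i}(s)=P_{A_m}(s)-\frac{i\,m!}{(m!/2)^s}.$$
All the numbers $P_{m,i}(2)$ are positive, so every finite subproduct of $G$ is $2$-generated, and so is $G$.

An open maximal subgroup of $G$ is the preimage of a maximal subgroup of one simple factor, or of a diagonal subgroup in the product of two. Hence there are at most $n^{t+1+\alpha}+2n^3$ of index $n$. A polynomial bound of this kind implies that $G$ is PFG \cite{mann}.

For $n>1$, the $n$-th coefficient of $P_{m,i}(s)$ has absolute value at most $n^\alpha+n^2$. By the choice of $\sigma$, that of $-\log P_{m,i}(s)$ has absolute value at most $n^\sigma\sum_{k\ge1}2^{-k}/k\le n^\sigma$. The only proper subgroups of $A_m$ of index less than $\binom m2$ are the point stabilizers \cite[Theorem 5.2A]{dm}, and $\binom m2\ge m^{3/2}$. So $m/m^s$ is the only term of $-\log P_{m,i}(s)$ with $n<m^{3/2}$. It follows that the $n$-th coefficient of $-\log P_G(s)$ vanishes for $n<N$, while for $n\ge N$ it is at least
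$$n^{t+1}-n^\sigma\sum_{m\le n^{2/3}}m^t\ge n^{t+1}-n^{\sigma+2(t+1)/3}>0.$$
Thus $-\log P_G(s)$ is nonnegative, and so is its exponential $(P_G(s))^{-1}$.
\end{proof}

\end{document}
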